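\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\O{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\bv{{\bar v}}
\def\Res{{\rm Res}}
\def\Vol{{\rm Vol}}
\def\ev{{\rm ev}}
\def\vir{{\rm vir}}
\def\re{{\rm Re}\,}

\begin{document}

\title{Toric Residues and the Full Quantum Cohomology Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Toric Residue Mirror Conjecture of Batyrev and Materov, now a theorem,
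computes the Yukawa couplings of those classes on a Calabi-Yau complete
intersection which come from the ambient toric variety. We remove this
restriction. For every nef-partition, in every dimension, we prove that the
Yukawa coupling of any three orbifold cohomology classes is a finite linear
combination of toric residues attached to faces of the mirror polynomial. The
coefficients are intersection numbers with families of lines on a toric
variety. This describes the whole quantum cohomology ring over the toric
K\"ahler parameters. We compute examples in dimensions three and four.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the quantum cohomology ring of a Calabi-Yau
variety $X$ has algebraic structure constants, once it is written in suitable
coordinates and in a suitable basis. Following Morrison and Plesser \cite{MP},
Batyrev and Materov \cite{BM1,BM2} made a part of this prediction precise for
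hypersurfaces and complete intersections in a simplicial toric variety $\P$.
Their {\it Toric Residue Mirror Conjecture} identifies a generating function of
intersection numbers of toric divisors with a toric residue. It was proved by
Szenes and Vergne \cite{SV1} and Borisov \cite{Bo} for hypersurfaces, and by
Karu \cite{Ka} and Szenes and Vergne \cite{SV2} for complete intersections.
There are extensions to nonabelian quotients \cite{KOUY,On}, and the mirror
theorems of Givental and Iritani \cite{Gi,Ir1} relate the toric couplings to
Gromov-Witten invariants.
\smallskip

All these results concern classes restricted from the ambient space. In general
$X$ has many other classes, in various degrees. For instance, a toric divisor
may cut $X$ in several components. Mavlyutov described the cohomology of a
hypersurface as a sum over the faces of the polytope \cite{Ma1}, and computed
couplings of non-polynomial deformations on the mirror side \cite{Ma2}. Borisov
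and Mavlyutov \cite[\S 4]{BoM} then predicted that quantum cohomology is a sum,
over pairs of dual faces, of tensor products of two Jacobian spaces. For smooth
hypersurfaces satisfying additional hypotheses, one can approach the ring
through homological mirror symmetry \cite{GHHPS,GPS}. As far as we know, no
formula for the quantum product of arbitrary classes has appeared.
\smallskip

In this paper we prove such a formula (Theorem~\ref{main}). It holds for all
nef-partitions, in all dimensions, and for orbifolds as well as manifolds. The
cohomology of $X$ is spanned by classes labelled by a monomial $t^m$ from the
interior of a face of the Cayley cone and by a relative cycle in the torus of
the dual face. The Yukawa coupling of three such classes has the form
\[
  \sum_J c_J\,\Res_C\Big(t^{m_1+m_2+m_3-\delta}\prod_{j\in J}a_jt^{\bv_j}\Big).
\]
Here $\Res_C$ is the toric residue of the intersection $C$ of the three faces,
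the sum is finite, and $c_J$ is the intersection number of the three cycles with
an explicit family of lines. When all three faces are the whole cone, this is
the toric residue of Batyrev and Materov. We also obtain a decomposition of the
form predicted in \cite{BoM}. The main new case is that of three non-toric
classes. Their coupling is not a matrix entry of the quantum connection in any
toric direction, and it can be nonzero even for three different faces.

The ring is computed at the K\"ahler parameters given by the toric mirror map.
We do not compute invariants with four or more non-toric insertions.
\smallskip

The proof combines several known ideas. We replace $X$ by a function on a vector
bundle over $\P$ and use the fields of Chang and Li \cite{CL}. Relative cycles
as insertions, and the role of the residue theorem, come from the theory of
gauged linear sigma models \cite{FJR,CFGKS}. We insert a monomial by twisting
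with a cocharacter, as in the theory of Seidel elements and shift operators
\cite{Ir2}, and we degenerate the source curve as in \cite{Ok}. Our observation
is that the resulting identity holds for cycles over an affine toric variety,
and that over a product of its orbits a Morrison-Plesser moduli space splits
into a family of lines and a Morrison-Plesser moduli space of a face.
\medskip

Sections 2 and 3 recall toric residues and Morrison-Plesser moduli spaces for
all faces at once. In Section 4, we state the main theorem. In Section 5, we
introduce twisted quasimaps and evaluate their intersection numbers. Section 6
compares these numbers with invariants of $X$, and Section 7 completes the
proof. Two examples are given in Section 8.

\section{Toric residues}

Let $M\cong\Z^d$ and $N$ be dual lattices and $\Delta\subset M_\R$ a reflexive
polytope. Let $A=\{0,v_1,\ldots,v_n\}\subset\Delta\cap M$ contain the vertices
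of $\Delta$. Fix a coherent triangulation $\mathcal T$ of $\Delta$ with vertices
in $A$, all of whose maximal simplices have the vertex $0$. Some points of $A$
may be unused. Denote by $\Sigma$ the fan of $\mathcal T$ and by $\P=[U/G]$ its
toric orbifold. Here $G$ is the kernel of $(\C^*)^n\to M\otimes\C^*$, and $U$
consists of those $z\in\C^n$ for which the $v_j$ with $z_j=0$ are vertices of
one simplex. Let $D_j$ be the class of $\{z_j=0\}$.

A {\it nef-partition} consists of nonzero convex functions
$\varphi_1,\ldots,\varphi_r\ge0$ on $M_\R$, given on each cone of $\Sigma$ by
elements of $N$, with $\sum_i\varphi_i(v_j)=1$ for all $j$. It defines globally
generated line bundles $L_i$ of classes $\sum_j\varphi_i(v_j)D_j$, on which all
isotropy groups act trivially. Let $g=(g_1,\ldots,g_r)$ be a generic section of
$\cV=\bigoplus L_i$ and
\[
  X:=\{g=0\}\subset\P .
\]
We assume that $X$ is not empty. The case $r=1$ is the setting of \cite{BM1}.

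\begin{dfn}
Put $\bar M=M\oplus\Z^r$, with dual lattice $\bar N$, and
\[
  \bv_j=(v_j,\varphi_1(v_j),\ldots,\varphi_r(v_j))\quad(j\le n),\qquad
  \bv_{n+i}=(0,e_i),\qquad \delta=\sum_{i=1}^r\bv_{n+i}.
\]
The {\it Cayley cone} $K=\{(x,s):s_i\ge\varphi_i(x)\}$ is generated by
$\bv_1,\ldots,\bv_{n+r}$. We grade $\bar M$ by $\sum s_i$, so that
$\deg\bv_j=1$.
\end{dfn}

The dual cone $K^\vee$ is generated by the finite set
\[
  \nabla:=\{u\in K^\vee\cap\bar N:\<u,\delta\>=1\}.
\]
The preimages of the cones of $\Sigma$ and their faces form a simplicial fan
$\bar\Sigma$ with support $K$. We write $j\in\sigma$ if $\bv_j$ spans a ray of
$\sigma\in\bar\Sigma$. The toric orbifold $Y$ of $\bar\Sigma$ is the total space
of $\cV^\vee$, and the map
\[
  \pi:Y\to Y_0:={\rm Spec}\,\C[K^\vee\cap\bar N]
\]
is proper. The cocharacter $\delta$ defines a $\C^*$-action which scales the
fibre coordinates $p_i=z_{n+i}$. The function
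\[
  w:=\sum_{i=1}^rp_ig_i=\sum_{u\in\nabla}c_u\chi^u
\]
comes from $Y_0$ and has weight one.

Choose real numbers $h_1,\ldots,h_n$, linearly independent over $\Q$, which
induce $\mathcal T$ when $0$ is given height zero. Put $h_{n+i}=0$. For a maximal
cone $\sigma\in\bar\Sigma$, let $h_\sigma$ be the linear function with
$h_\sigma(\bv_j)=h_j$ for $j\in\sigma$. Then
\begin{equation}\label{convex}
  h_j>h_\sigma(\bv_j)\quad\text{for all } j\notin\sigma .
\end{equation}
We give the monomial $a^b=a_1^{b_1}\cdots a_n^{b_n}$, $b\in\Q^n$, the
{\it order} $\sum h_jb_j$. Let $\F$ be the field of series in these monomials,
with complex coefficients, which have finitely many terms below each order. The
inclusion $\C(a_1,\ldots,a_n)\subset\F$ sends a toric residue to its Laurent
expansion at the vertex of the secondary polytope given by $\mathcal T$. We
always put
\[
  a_{n+1}=\cdots=a_{n+r}=-1 .
\]

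Let $C$ be a face of $K$ of dimension $c$; both $C=0$ and $C=K$ are allowed. Put
$S_C=\F[C\cap\bar M]$ and let $I_C\subset S_C$ be the ideal spanned by the
monomials $t^m$ with $m$ in the relative interior of $C$. The logarithmic
derivatives $F_1,\ldots,F_c$ of
\[
  F_C:=\sum_{\bv_j\in C}a_jt^{\bv_j},
\]
taken in a basis of $\bar M\cap{\rm span}\,C$, form a regular sequence in $S_C$.
The logarithmic Hessian ${\rm Hess}_C$ of $F_C$ is an element of degree $c$ in
$I_C$. Let $\Vol(C)$ be the normalized volume of $C\cap\{\deg=1\}$.

\begin{dfn}
The {\bf toric residue} $\Res_C:I_C\to\F$ is the linear map which vanishes in
degrees different from $c$ and on $\<F_1,\ldots,F_c\>I_C$, and which sends
${\rm Hess}_C$ to $\Vol(C)$. For $C=0$ it is the identity of $\F$. We denote by
$R_1(F_C)$ the image of $I_C$ in $S_C/\<F_1,\ldots,F_c\>$.
\end{dfn}

The residue pairs $S_C/\<F_i\>$ and $I_C/\<F_i\>I_C$ perfectly (see
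\cite[\S2]{BM1}). Hence $R_1(F_C)$ is the quotient of $I_C$ by the kernel of the
bilinear form $\Res_C(\phi\phi')$.

\section{Morrison-Plesser moduli spaces}

\begin{dfn}
Let $C$ be a face of $K$ and $b=(b_j)_{\bv_j\in C}$ an integral vector. Consider
the tuples $z_j\in H^0(\P^1,\O(b_j))$ for which the indices with $z_j=0$ belong
to one cone of $\bar\Sigma$. The {\bf Morrison-Plesser moduli space} $\P_{C,b}$
is the orbifold quotient of this set by the kernel of the homomorphism
$\prod_{\bv_j\in C}\C^*\to\bar M\otimes\C^*$. Its {\bf Morrison-Plesser class}
is
\[
  \Phi_b:=\prod_{b_j<0}D_j^{-b_j-1},
\]
where $D_j$ is the class of the $j$-th character.
\end{dfn}

Suppose that $\mu=-\sum b_j\bv_j$ lies in the relative interior of $C$. Then
$\P_{C,b}$ is compact. Indeed, an invariant monomial has degree
$\<u,\bv_j\>\ge0$ in the coefficients of $z_j$, for some linear form $u$. It
involves only indices with $b_j\ge0$, so $\<u,\mu\>\le0$ and the monomial is
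constant.

The next statement is essentially the theorem of \cite{SV1,Bo,Ka,SV2}. We need it
for all monomials and all sets $A$, so we include a proof by localization, in the
manner of \cite{Gi}.

\begin{theo}\label{local}
For every lattice point $\mu$ in the relative interior of $C$,
\[
  \Res_C(t^\mu)=\sum_{b\,:\,\sum b_j\bv_j=-\mu}a^b\int_{\P_{C,b}}\Phi_b .
\]
\end{theo}

\begin{proof}
Put $x_j=a_jt^{\bv_j}$. The map $\lambda=\sum x_j\bv_j$ from ${\rm Spec}\,S_C$ to
affine $c$-space is finite of degree $\Vol(C)$, and its logarithmic Jacobian is
${\rm Hess}_C$. For $\phi\in I_C$, let ${\rm tr}(\phi)$ be the sum of
$\phi/{\rm Hess}_C$ over the fibre of $\lambda$. This is the trace of a section
of the dualizing sheaf, hence a polynomial in $\lambda$. The map ${\rm tr}$ is
$\F[\lambda]$-linear, lowers degrees by $c$, and sends ${\rm Hess}_C$ to
$\Vol(C)$. Therefore $\Res_C={\rm tr}|_{\lambda=0}$.

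Take a generic complex $\lambda$ and a $c$-dimensional cone $\sigma\subset C$ of
$\bar\Sigma$. Write $\lambda=\sum_{i\in\sigma}\lambda_i\bv_i$ and
$\bv_j=\sum_{i\in\sigma}c_{ji}\bv_i$. The fibre is given by
\[
  x_i+\sum_{j\notin\sigma}c_{ji}x_j=\lambda_i,\qquad i\in\sigma .
\]
By (\ref{convex}), if the $x_i$ have order zero, then the $x_j$, $j\notin\sigma$,
have positive order. So Hensel's lemma gives one point of the fibre near each of
the $\Vol(\sigma)$ solutions of $x_i=\lambda_i$. As $\sigma$ varies, we get
$\Vol(C)$ distinct points, that is, the whole fibre. Put
$\partial_j=-\sum_ic_{ji}\,\partial/\partial\lambda_i$. By the Lagrange inversion
formula, the contribution of $\sigma$ to ${\rm tr}(t^\mu)$ is
\[
  \sum_{b_j\ge0,\ j\notin\sigma}\ \prod_{j\notin\sigma}
  \frac{\partial_j^{b_j}}{b_j!}\
  \sum_{x_i=\lambda_i}
  \frac{t^\mu\prod_{j\notin\sigma}x_j^{b_j}}{\Vol(\sigma)^2\prod_i\lambda_i}.
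\]
The inner sum vanishes unless
$\mu+\sum_{j\notin\sigma}b_j\bv_j=-\sum_{i\in\sigma}b_i\bv_i$ with integers
$b_i$. In that case it equals $a^b\,\Vol(\sigma)^{-1}\prod_i\lambda_i^{-b_i-1}$.
By Taylor's formula, the coefficient of $a^b$ in the contribution of $\sigma$ is
\[
  \frac1{\Vol(\sigma)}\int_{\prod_{j\notin\sigma}\P^{b_j}}\
  \prod_{i\in\sigma}\Big(\lambda_i-\sum_{j\notin\sigma}c_{ji}D_j\Big)^{-b_i-1}.
\]
This is the contribution of the fixed locus $\{z_i=0,\ i\in\sigma\}$ to the
equivariant integral of $\Phi_b$, with equivariant parameters
$\lambda=\sum D_j\bv_j$. We sum over $\sigma$ and put $\lambda=0$.
\end{proof}

\begin{rem}
Inserting $D_j$ in the integral amounts to lowering $b_j$ by one. Thus the
conjecture of \cite{BM1} is the case $r=1$, $C=K$, with $\mu-\delta$ a sum of
$d$ of the vectors $\bv_j$.
\end{rem}

\section{Toric Residue Mirror Theorem for arbitrary classes}

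Let $S$ be a variety or an orbifold with a $\C^*$-action and a function $w$ of
weight one. We put
\[
  S^+:=\{\re w>0\},\qquad \HH(S):=H_*(S,S^+;\Q).
\]
By rescaling, $\HH(S)$ is also the homology of the pair
$(\{\re w>-1\},\{\re w>R\})$ for any $R>0$. Taking $R\ge k$, we see that the
product of chains defines a class
$\Lambda_1\times\cdots\times\Lambda_k\in\HH(S_1\times\cdots\times S_k)$, where
$w$ on the product is the sum of the $k$ functions. If $S$ is smooth and $Z$ is
a Borel-Moore class on $\{w=0\}$, then the Poincar\'e dual of $Z$ lies in
$H^*(S,\{w\neq0\})$. We denote its value on $\Lambda\in\HH(S)$ by
$Z\cdot\Lambda$.

\begin{dfn}
For a face $C$ of $K$, let $O_C={\rm Hom}(C^\perp\cap\bar N,\C^*)$ be the
corresponding orbit of $Y_0$, and $e(C)$ its complex dimension. We put
\[
  H_C:=H_{e(C)}(O_C,O_C^+;\Q).
\]
In particular, $O_K$ is a point and $H_K=\Q$.
\end{dfn}

From now on $k=2$ or $k=3$. Fix distinct points $x_1,\ldots,x_k\in\P^1$. The line
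bundle $\Omega:=\Omega^1_{\P^1}(x_1+\cdots+x_k)$ has degree $k-2$, and we
trivialize it at each $x_l$ by the residue. Let $m_1,\ldots,m_k$ be lattice
points in the relative interiors of faces $C_1,\ldots,C_k$, and put
\[
  C:=C_1\cap\cdots\cap C_k .
\]

\begin{dfn}
A subset $J\subset\{j:\bv_j\notin C\}$ is {\it admissible} if
\[
  \mu_J:=m_1+\cdots+m_k-(k-2)\delta+\sum_{j\in J}\bv_j\ \in\ {\rm span}\,C .
\]
For such $J$, a point of the variety $B_J$ consists of points
$y_j\in\P^1\setminus\{x_1,\ldots,x_k\}$, $j\in J$, and of rational sections $w_u$
of $\Omega^{\<u,\delta\>}$, $u\in C^\perp\cap\bar N$, such that
\[
  w_{u+u'}=w_uw_{u'},\qquad
  {\rm div}\,w_u=\sum_l\<u,m_l\>x_l+\sum_{j\in J}\<u,\bv_j\>y_j .
\]
The values $w_u(x_l)$, $u\in C_l^\perp$, define a map
$\ev:B_J\to O_{C_1}\times\cdots\times O_{C_k}$.
\end{dfn}

The variety $B_J$ is an $O_C$-torsor over the space of the points $y_j$. So it is
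smooth of dimension $e(C)+|J|$.

\begin{prop}\label{lines}
Let $J$ be admissible. Then

$(i)$ $\mu_J$ lies in the relative interior of $C$;

$(ii)$ $\bv_j\notin C_l$ for all $j\in J$ and all $l$;

$(iii)$ the map $\ev$ is proper and its image lies in $\{w=0\}$.
\end{prop}

\begin{proof}
If $u\in\nabla\setminus C^\perp$, then $\<u,m_l\>\ge1$ for all $l$, so
$\<u,\mu_J\>>0$. This proves $(i)$. For $u\in\nabla\cap C^\perp$ we have
\begin{equation}\label{cayley}
  \sum_l\<u,m_l\>+\sum_{j\in J}\<u,\bv_j\>=k-2\le1,
\end{equation}
and all terms are nonnegative integers. For $j\in J$, choose such a $u$ with
$\<u,\bv_j\>>0$. Then $u$ vanishes on every $m_l$, hence on every $C_l$. This
proves $(ii)$.

For $u\in\nabla\cap C^\perp$, the section $w_u$ of $\Omega$ is regular, and its
residue at $x_l$ is the value of $\chi^u$ on the $l$-th component of $\ev$. These
residues add up to zero, so $w\circ\ev=0$. They also determine $w_u$. Hence, over
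a compact subset of $\prod O_{C_l}$, each $w_u$ stays in a compact set of nonzero
sections. Each $y_j$ is the zero of some $w_u$ with $u\in\bigcap C_l^\perp$, so
it stays away from the $x_l$. Since $\nabla\cap C^\perp$ spans $C^\perp$, the map
$\ev$ is proper.
\end{proof}

We write $B_J\cdot\Lambda$ for $\ev_*[B_J]\cdot\Lambda$. For $k=2$, equation
(\ref{cayley}) forces $C_1=C_2$ and $J=\emptyset$, and $B_\emptyset$ is the graph
of the action of $-1\in\C^*$ on $O_C$. This gives a symmetric or skew-symmetric
form
\[
  (\Lambda,\Lambda'):=B_\emptyset\cdot(\Lambda\times\Lambda')
\]
on $H_C$. Let $\bar H_C$ be the quotient of $H_C$ by its kernel. For $k=3$, the
$w_u$, $u\in\nabla\cap C^\perp$, are linear forms on $\P^1$. They parametrize a
line, possibly contracted to a point, on the projectivization of $Y_0$. Equation
(\ref{cayley}) is the Cayley structure which corresponds to this line
(cf.~\cite{IZ}).
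\medskip

Let $\bar IX$ be the rigidified inertia stack of $X$. We identify the orbifold
cohomology $H^*_{\rm orb}(X)$ with $H_*(\bar IX)$ and use the conventions of
\cite{AGV}. The Poincar\'e pairing $(\ ,\ )$ and all invariants are written as
intersection numbers with products of cycles. (For odd classes this differs from
the cup product convention by a sign, which disappears if odd classes are
multiplied by $\sqrt{-1}$.) The $I$-function of $X$ is \cite{Gi,CCK,We}
\[
  I=\sum_ba^b\,\prod_{i=1}^r\prod_{s=1}^{d_i}(c_1(L_i)+sz)\,
  \prod_{j=1}^n
  \frac{\prod_{s\le0,\ s-b_j\in\Z}(D_j+sz)}{\prod_{s\le b_j,\ s-b_j\in\Z}(D_j+sz)}
  \ {\bf 1}_{-b}.
\]
The sum runs over those $b\in\Q^n$ with $\sum b_jv_j=0$ for which the $v_j$ with
$b_j\notin\Z_{\ge0}$ are vertices of one simplex. Here
$d_i=\sum_j\varphi_i(v_j)b_j$, and ${\bf 1}_{-b}$ is the unit of the sector of
$\exp(-2\pi\sqrt{-1}\,b)\in G$. The series is homogeneous of degree zero, so
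\[
  I=I_0\,\big(1+\tau/z+O(z^{-2})\big)
\]
with $I_0\in\F$ and $\tau\in H^2_{\rm orb}(X)\otimes\F$. We denote by $\star$ the
quantum product of $X$ at the point $\tau$, with Novikov monomials
$\prod_ja_j^{(D_j,\beta)}$.

\begin{theo}\label{main}
There is a surjective $\F$-linear map
\[
  \Psi:\bigoplus_{C\subset K}I_C\otimes H_C\longrightarrow
  H^*_{\rm orb}(X)\otimes\F,
\]
given by Definition~\ref{Psi}, with the following properties. Let
$\alpha_l=\Psi(t^{m_l}\otimes\Lambda_l)$, where $t^{m_l}\in I_{C_l}$ and
$\Lambda_l\in H_{C_l}$.

$(i)$ One has $(\alpha_1,\alpha_2)=0$ if $C_1\ne C_2$. If $C_1=C_2=C$, then
\[
  (\alpha_1,\alpha_2)=(-1)^r\,(\Lambda_1,\Lambda_2)\,\Res_C(t^{m_1+m_2}).
\]

$(ii)$ For any three faces, with $C=C_1\cap C_2\cap C_3$, one has
\[
  \frac{(\alpha_1\star\alpha_2,\alpha_3)}{I_0}=
  \sum_{J}B_J\cdot(\Lambda_1\times\Lambda_2\times\Lambda_3)\
  \Res_C\Big(t^{m_1+m_2+m_3-\delta}\prod_{j\in J}a_jt^{\bv_j}\Big),
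\]
where $J$ runs over the admissible sets.

$(iii)$ The map $\Psi$ induces an isomorphism
\[
  \bigoplus_{C\subset K}R_1(F_C)\otimes\bar H_C\cong H^*_{\rm orb}(X)\otimes\F .
\]
\end{theo}

Thus the whole Frobenius algebra with product $I_0^{-1}\star$ is given by
explicit rational functions of $a_1,\ldots,a_n$. The summand $C=K$ consists of
the classes restricted from $\P$. We record two consequences.

\begin{coro}\label{module}
For $m\in K\cap\bar M$, $\phi\in I_C$ and $\Lambda\in H_C$, one has
\[
  (-1)^r\,\Psi(t^{\delta+m}\otimes1)\star\Psi(\phi\otimes\Lambda)=
  \begin{cases}
  I_0\,\Psi(t^m\phi\otimes\Lambda), & m\in C,\\ 0, & m\notin C.
  \end{cases}
\]
\end{coro}

\begin{proof}
Take $m_1=\delta+m$ in $(ii)$. By (\ref{cayley}), an admissible set exists only
if $C_2=C_3$ and this face contains $m$. Then $J=\emptyset$, and $B_\emptyset$ is
the graph of $-1$. Now compare with $(i)$.
\end{proof}

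\begin{coro}
Let $r=1$ and $C_1,C_2,C_3\neq K$. Suppose that the polytope
${\rm conv}(\nabla\cap C^\perp)$ has dimension at least two and lattice width
greater than one. Then $(\alpha_1\star\alpha_2,\alpha_3)=0$.
\end{coro}

\begin{proof}
Every term of (\ref{cayley}) must be constant on the polytope. Each $m_l$
vanishes somewhere on it, so $C_l=C$ and $|J|=1$. The intersection number can be
nonzero only if $2(e(C)+1)=3e(C)$, whereas $e(C)\ge3$.
\end{proof}

\section{Twisted quasimaps}

Let $\Gamma_0$ be a nodal curve of genus zero, with some smooth points declared
{\it relative}. Let $\Omega_u$, $u\in\bar N$, be line bundles on $\Gamma_0$ which
are multiplicative in $u$ and trivialized at the relative points.

\begin{dfn}
A {\it twisted quasimap} consists of the following data.

$(1)$ A balanced orbifold curve $\Gamma\to\Gamma_0$, obtained by inserting chains
of rational curves at nodes and relative points. Each relative point is lifted to
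a marked point at the end of its chain. Only nodes and marked points may be
orbifold points.

$(2)$ Line bundles $\cL_1,\ldots,\cL_{n+r}$ on $\Gamma$, on whose sum the
isotropy groups act faithfully, with multiplicative isomorphisms
$\bigotimes_j\cL_j^{\<u,\bv_j\>}\cong\Omega_u$.

$(3)$ Sections $z_j$ of $\cL_j$ such that, at each generic point, node and marked
point, the indices with $z_j=0$ belong to one cone of $\bar\Sigma$.

The automorphism group over $\Gamma_0$ must be finite. The {\it degree} is the
vector $b=(\deg\cL_j)$.
\end{dfn}

For $u\in K^\vee\cap\bar N$ we obtain a section
$w_u=\prod_jz_j^{\<u,\bv_j\>}$ of $\Omega_u$. We use four kinds of moduli stacks.
\smallskip

(a) $Q_b(m_1,\ldots,m_k)$. Here $\Gamma_0=\P^1$ has no relative points, and
\begin{equation}\label{twist}
  \Omega_u=\Omega^{\<u,\delta\>}\Big(-\sum_l\<u,m_l\>x_l\Big).
\end{equation}

(b) $Q_b^{\rm rel}$. Here $\Gamma_0=\P^1$ has the relative points
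$x_1,\ldots,x_k$, and $\Omega_u=\Omega^{\<u,\delta\>}$.

(c) $Q_b^{\rm cap}(m)$, for $m\in K\cap\bar M$. Here $\Gamma_0=\P^1$ has the
relative point $\infty$, and $\Omega_u=\O(-\<u,m\>\cdot 0)$.

(d) The family $\mathcal Q_b\to\C^k$. Here $\Gamma_0$ runs over the fibres of the
blowup of $\P^1\times\C^k$ along the loci $\{x_l\}\times\{s_l=0\}$. There are no
relative points. The twist is (\ref{twist}), where $\Omega$ is pulled back and
$x_l$ means the proper transform of the constant section.
\smallskip

The general fibre of (d) is (a). Over the origin, $\Gamma_0$ is the curve (b)
with a curve (c) for $m_l$ attached at each relative point.

These stacks are covered by quasimap theory. The isomorphisms in $(2)$ determine
the bundles $\cL_{n+i}$. If we forget the sections $p_i=z_{n+i}$, we get
quasimaps to $\P$ with parametrized source, twisted by the bundles $\O(x_l)$. In
case (d), these bundles and the map to $\P^1$ embed $\Gamma_0$ in
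$(\P^1)^{k+1}$. So we have quasimaps to a projective toric $\P$-bundle over
$(\P^1)^{k+1}$, with the stability condition of a graph space, whose projection
to the base is prescribed. The other cases are similar. By
\cite[Theorem~2.7]{CCK}, these quasimaps form a Deligne-Mumford stack which is
proper (over $\C^k$ in case (d)). Restoring the $p_i$ gives a cone over it
\cite{CL}. The virtual class is defined by the obstruction theory
$\bigoplus_jR\Gamma(\cL_j)$ relative to the smooth Artin stack of the data $(1)$,
$(2)$.

In cases (a), (b), (d), we regard $w_u$ as a section of $\Omega^{\<u,\delta\>}$.
Its values at the points $x_l$ define a map $\ev_0$ to $Y_0^k$. In case (c), the
$w_u$ are constants and define a map $\ev_0$ to $Y_0$. At a relative point, the
evaluation lifts to a map $\ev$ to $\bar IY$.

\begin{prop}\label{proper}
The map $\ev_0$ is proper (over $\C^k$ in case {\rm (d)}). In cases {\rm (a)},
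{\rm (b)}, {\rm (d)} its image lies in $\{w=0\}$. At a point twisted by $m_l$, it
takes values in the closure of $O_{C_l}$.
\end{prop}

\begin{proof}
For $u\in\nabla$, the section $w_u$ is a logarithmic form on $\P^1$ (a constant
in case (c)). It is determined by its residues, and they add up to zero. On each
fibre of the cone of the $p_i$, the map $p\mapsto(w_u)_{u\in\nabla}$ is linear.
It is injective because the $L_i$ are globally generated. The base of the cone is
proper, so $\ev_0$ is proper. Finally, $w_u(x_l)=0$ if $\<u,m_l\>>0$.
\end{proof}

Given $\Lambda_l\in H_{C_l}$, we can therefore restrict to $\prod O_{C_l}$ and
define the generating function of intersection numbers
\[
  {\rm MP}:=\sum_ba^b\ \ev_{0*}[Q_b(m_1,\ldots,m_k)]^\vir\cdot
  (\Lambda_1\times\cdots\times\Lambda_k).
\]

\begin{theo}\label{MP}
One has
\[
  {\rm MP}=\sum_{J\ {\rm admissible}}
  B_J\cdot(\Lambda_1\times\cdots\times\Lambda_k)\
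  \Res_C(t^{\mu_J})\prod_{j\in J}a_j .
\]
\end{theo}

\begin{proof}
In case (a) we have $\Gamma=\P^1$, the vector $b$ is integral, and
$\sum b_j\bv_j=(k-2)\delta-\sum m_l$. The stack is smooth, with obstruction
bundle $\bigoplus_jH^1(\cL_j)$.

Let $Q^\circ$ be the preimage of $\prod O_{C_l}$. It is the open set where
$z_j(x_l)\ne0$ whenever $\bv_j\notin C_l$. Suppose that it is not empty. Then
$b_j\ge0$ for all $\bv_j\notin C$. Pairing with the elements of
$\nabla\cap C^\perp$, as in (\ref{cayley}), shows that these $b_j$ are $0$ or
$1$. The set $J$ of those $j$ with $\bv_j\notin C$ and $b_j=1$ is admissible.

For $\bv_j\notin C$, the pair $(\cL_j,z_j)$ amounts to the divisor of $z_j$. This
divisor is empty for $j\notin J$. For $j\in J$ it is a point $y_j$, and by
Proposition~\ref{lines}$(ii)$ the condition on $y_j$ is that it avoids all the
$x_l$. The isomorphisms in $(2)$ now read
\begin{equation}\label{iso}
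  \bigotimes_{\bv_j\in C}\cL_j^{\<u,\bv_j\>}\cong
  \Omega_u\Big(-\sum_{j\in J}\<u,\bv_j\>y_j\Big).
\end{equation}
Split $\bar N=(C^\perp\cap\bar N)\oplus N'$. For $u\in C^\perp$, the left side is
trivial, and the isomorphisms (\ref{iso}) give a point of $B_J$. Since
$y_j\ne x_1$, we can identify $\O(y_j)$ with $\O(x_1)$ over all of $B_J$. Then
the pairs $(\cL_j,z_j)$ with $\bv_j\in C$, together with (\ref{iso}) for
$u\in N'$, give a point of $\P_{C,b'}$, where $b'=(b_j)_{\bv_j\in C}$. Hence
\[
  Q^\circ\cong B_J\times\P_{C,b'} .
\]
The map $\ev_0$ factors through $B_J$, and the Euler class of the obstruction
bundle is $\Phi_{b'}$. For fixed $J$, the vector $b'$ runs over the solutions of
$\sum b'_j\bv_j=-\mu_J$. It remains to apply Theorem~\ref{local}.
\end{proof}

For each face $C$, choose a complement to $\bar M\cap{\rm span}\,C$ in $\bar M$.
If $C\ne K$, we can and do choose it to contain $\delta$. This gives
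$\pi^{-1}(O_C)\cong\P_C\times O_C$, with $\P_C$ compact. If $C$ is the smallest
face containing $\sigma\in\bar\Sigma$, then the orbit closure $V(\sigma)$ meets
this set in $\P_\sigma\times O_C$, where $\P_\sigma$ is a compact toric orbifold.

Let $m$ lie in the relative interior of $C$. Consider the class
\[
  {\rm cap}(m):=\sum_ba^b\,\ev_*[Q_b^{\rm cap}(m)]^\vir
\]
on the part of $\bar IY$ over the closure of $O_C$. Gluing at an orbifold node
involves the involution of $\bar IY$ and a positive locally constant factor,
equal to $1$ on the untwisted sector \cite{AGV}. We include both in
${\rm cap}(m)$. On the product of a variety with a torus, every algebraic cycle
class is pulled back from the variety. So the restriction of ${\rm cap}(m)$ over
$O_C$ equals $\kappa_m\times[O_C]$ for a unique
$\kappa_m\in H_*(\bar I\P_C)\otimes\F$. Note that $\kappa_m$ does not depend on
$g$.

\begin{dfn}\label{Psi}
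We put $\Psi(t^m\otimes\Lambda):=\kappa_m\times\Lambda\in\HH(\bar IY)\otimes\F$.
The space $\HH(\bar IY)$ is identified with $H^*_{\rm orb}(X)$ in (\ref{Thom})
below.
\end{dfn}

\begin{prop}\label{leading}
Let $\sigma\in\bar\Sigma$, and choose a component of $\bar IY$ which contains
$V(\sigma)$. Then there is an $m$ such that the term of lowest order in
$\kappa_m$ is a nonzero multiple of the class $[\P_\sigma]$ in this component.
\end{prop}

\begin{proof}
Consider a quasimap of type (c). Choose a maximal cone $\rho$ which contains the
indices of all $z_j$ vanishing identically on the parametrized component. The
degree $b$ on this component satisfies $b_j\ge0$ for $j\notin\rho$, and
\[
  \sum_jh_jb_j=\sum_{j\notin\rho}b_j\big(h_j-h_\rho(\bv_j)\big)-h_\rho(m).
\]
By (\ref{convex}), this is smallest exactly when $m\in\rho$ and $b_j=0$ for
$j\notin\rho$. The same formula with $m=0$ shows that every inserted component
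has positive order. So in lowest order there are no inserted components, and $-b$
is the vector of coordinates of $m$ in its cone.

Take a lattice point $m=\sum_{j\in\sigma}s_j\bv_j$ with $0<s_j\le1$. In lowest
order, $\cL_j$ has no cohomology for $j\in\sigma$ and is trivial for
$j\notin\sigma$. Hence the moduli stack is unobstructed and its coarse space is
that of $V(\sigma)$. The sector is determined by the fractional parts of the
$s_j$, and each sector containing $V(\sigma)$ arises from one such $m$.
\end{proof}

Put $\zeta:=\sum_ba^b\,\ev_*[Q_b^{\rm rel}]^\vir$. By Proposition~\ref{proper},
it is a Borel-Moore class on $\{w=0\}\subset(\bar IY)^k$.

\begin{prop}\label{degen}
${\rm MP}=\zeta\cdot\big(\Psi(t^{m_1}\otimes\Lambda_1)\times\cdots\times
\Psi(t^{m_k}\otimes\Lambda_k)\big)$.
\end{prop}

\begin{proof}
Let $S$ be the zero set of $w$ in the closure of $\prod O_{C_l}$. By
Proposition~\ref{proper}, we can push $[\mathcal Q_b]^\vir$ forward to
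$\C^k\times S$. The specializations of this class at all points of $\C^k$ agree
in the Chow group of $S$. At a general point we get
$\ev_{0*}[Q_b(m_1,\ldots,m_k)]^\vir$.

On the stack of curves $\Gamma$, the function $s_l$ is locally the product of the
smoothing parameters of the coarse nodes in the $l$-th chain. So the divisor
$\{s_l=0\}$ is the sum of the boundary divisors on which one of these nodes is
chosen, each with multiplicity the order of the node. Cutting $\Gamma$ at the $k$
chosen nodes gives one quasimap of type (b) and $k$ quasimaps of type (c). The
normalization sequences of the $\cL_j$ show that the virtual class of this locus
is the product of their virtual classes, intersected with the diagonals. This is
the usual splitting property (\cite[\S5]{AGV}, \cite[\S6]{CKM}, \cite[\S6]{Ok}).
Summing over $b$, the specialization at the origin is
\[
  \pi_*\big(\zeta^\vee\cap({\rm cap}(m_1)\times\cdots\times{\rm cap}(m_k))\big),
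\]
where $\zeta^\vee\in H^*((\bar IY)^k,\{w\ne0\})$ is dual to $\zeta$. Over
$\prod O_{C_l}$, the dual of this class is obtained by integrating $\zeta^\vee$
over $\kappa_{m_1}\times\cdots\times\kappa_{m_k}$. Its value on
$\Lambda_1\times\cdots\times\Lambda_k$ is therefore the value of $\zeta^\vee$ on
the product of the classes $\kappa_{m_l}\times\Lambda_l$.
\end{proof}

\section{Cycles on Calabi-Yau complete intersections}

The isotropy groups act trivially on $\cV$. Hence $\bar IY$ is the total space of
$\cV^\vee$ over $\bar I\P$, and $\bar IX$ is the transversal zero locus of $g$.
The projection of $(\bar IY)^+$ to $\bar I\P\setminus\bar IX$ has half-spaces as
fibres. Together with the Thom isomorphism, this gives
\begin{equation}\label{Thom}
  \HH(\bar IY)\cong H_*(\bar I\P,\bar I\P\setminus\bar IX)\cong
  H_{*-2r}(\bar IX).
\end{equation}
The inverse of the first map is induced by the continuous section $\bar g$ of
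$\cV^\vee$ which is dual to $g$ under a Hermitian metric.

The subscheme $W=\{g=0\}\subset\C^n$ is a complete intersection. Indeed, it is
homogeneous for a positive grading, and the $g_i$ specialize to the monomials
$\prod_jz_j^{\varphi_i(v_j)}$, which involve disjoint sets of variables. So
quasimap theory applies to $X=[(W\cap U)/G]$. Let $Q_b(X)$ be the moduli stack of
quasimaps to $X$ from $\P^1$, relative to $x_1,\ldots,x_k$, and put
\[
  \<\alpha_1,\ldots,\alpha_k\>:=\sum_{b\in\Q^n}a^b\
  \ev_*[Q_b(X)]^\vir\cdot(\alpha_1\times\cdots\times\alpha_k).
\]
For $k=2$ and ambient classes, the following statement is a form of the quantum
Serre duality of \cite{HS}.

\begin{prop}\label{compare}
Under (\ref{Thom}), for all $\alpha_l\in H_*(\bar IX)$ one has
\[
  \zeta\cdot(\alpha_1\times\cdots\times\alpha_k)=
  (-1)^{r(k-1)}\<\alpha_1,\ldots,\alpha_k\>.
\]
\end{prop}

\begin{proof}
Fix a degree, and let $Q=Q_b(\P)$ be the analogous stack for $\P$. On the source
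curve $\Gamma$, the bundle $L_i$ has total degree $d_i$ and nonnegative degree on
every component, and it comes from the coarse curve. So the spaces
$H^0(\Gamma,\cV)$ form a vector bundle $E$ on $Q$ of rank $\sum(d_i+1)$. The
section $g$ gives a section $s$ of $E$. Its zero locus is $Q_b(X)$, and
$[Q_b(X)]^\vir=e(E,s)\cap[Q]^\vir$, where $e(E,s)$ is the localized Euler class
\cite[\S6.2]{CKM}. Let $\rho:E\to\bigoplus_l\cV_{x_l}$ be the restriction to the
marked points.

The pullback of $\Omega$ to $\Gamma$ is the logarithmic dualizing sheaf, and
$\bigoplus\cL_{n+i}=\cV^\vee\otimes\Omega$. By the residue sequence and Serre
duality, the cohomology of this bundle is computed by the complex
\[
  \rho^\vee:\bigoplus_l\cV^\vee_{x_l}\longrightarrow E^\vee .
\]
Hence $Q_b^{\rm rel}$ is the zero locus of the section $\rho^\vee p$ of $E^\vee$
on the vector bundle $Q\times_{(\bar I\P)^k}(\bar IY)^k$ over $Q$, and its
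virtual class is given by the localized Euler class of this section.

Restrict the Poincar\'e dual of $\ev_*[Q_b^{\rm rel}]^\vir$ along the section
$(\bar g,\ldots,\bar g)$. We get a class on $(\bar I\P)^k$ with support in
$(\bar IX)^k$, which is dual to
\[
  \ev_*\big(e(E^\vee,\rho^\vee\overline{\rho s})\cap[Q]^\vir\big).
\]
Here the Euler class is localized on $\{\rho s=0\}=\ev^{-1}((\bar IX)^k)$. Choose
a Hermitian metric on $E$. Outside this closed set, both
$\rho^\vee\overline{\rho s}$ and $\bar s$ take positive values on $s$, namely
$|\rho s|^2$ and $|s|^2$. So the linear homotopy between these two sections has
no zeros there. As classes with support in $\{\rho s=0\}$, we obtain
\[
  e(E^\vee,\rho^\vee\overline{\rho s})=e(E^\vee,\bar s)=
  (-1)^{r+\sum d_i}\,e(E,s).
\]
Finally, $b_{n+i}=k-2-d_i$, so the variables $a_{n+i}=-1$ contribute the factor
$(-1)^{r(k-2)-\sum d_i}$. The product of the two signs is $(-1)^{r(k-1)}$.
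\end{proof}

For $C\neq K$, let $Z_C$ be the hypersurface $\{w=0\}$ in the torus
$T_C=O_C/\C^*$. It is nondegenerate, of dimension $q=e(C)-2$, and its Newton
polytope has full dimension. Let $\hat O_C$ be the line bundle over $T_C$
obtained by adding a zero section to $O_C$. As in (\ref{Thom}),
$\HH(\hat O_C)\cong H_{*-2}(Z_C)$. The graph of the conjugate of $w$ meets the
zero section transversally along $Z_C$. So the triple $(\hat O_C,O_C,O_C^+)$ gives
an exact sequence
\begin{equation}\label{lift}
  H_C\longrightarrow H_q(Z_C)\longrightarrow H_q(T_C),
\end{equation}
whose second map is induced, up to sign, by the inclusion.

The next statement is a topological version of Mavlyutov's description of the
cohomology of semiample hypersurfaces \cite{Ma1}.

\begin{prop}\label{span}
Let $Y'$ be a component of $\bar IY$. Then $\HH(Y')$ is spanned by the classes
$[\P_\sigma]\times\Lambda$, where $V(\sigma)\subset Y'$, $\Lambda\in H_C$, and
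$C$ is the smallest face containing $\sigma$.
\end{prop}

\begin{proof}
We work with coarse spaces. Let $\tilde Y$ be the blowup of the zero section of
the vector bundle $Y'$. It is a line bundle over a projective simplicial toric
variety $\tilde\P$, and $w$ defines a hypersurface $\tilde X\subset\tilde\P$
which is transversal to the orbits. We have
$\HH(\tilde Y)\cong H_{*-2}(\tilde X)$. The map $\HH(\tilde Y)\to\HH(Y')$ is
surjective. Indeed, its transpose is the pullback along a proper birational map
of orbifolds, and the pushforward is a left inverse. So it suffices to find
generators of $H_*(\tilde X)$.

Call the lowest weight subspace $W_{-j}$ of $H_j^{\rm BM}$ the {\it pure part}.
The homology of the projective orbifold $\tilde X$ is pure. By strictness, the
pure parts for a closed subset, the whole space and the complement form an exact
sequence. The orbits divide $\tilde X$ into strata $T_\sigma\times Z_C$, where
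$C\ne K$ and $T_\sigma$ is the open orbit of $\P_\sigma$. Hence it is enough to
give pure classes on the closure of each stratum whose restrictions span the pure
part for the stratum. The latter is the product of $[T_\sigma]$ with the pure
part of $H_*^{\rm BM}(Z_C)$.

We claim that the pure part of $H_*^{\rm BM}(Z_C)$ is spanned by $[Z_C]$ and the
image of $H_C$. For $q=0$ this follows from (\ref{lift}). Let $q>0$. The group
$H^i(Z_C)$ vanishes for $i>q$. For $i<q$ it is isomorphic to $H^i(T_C)$
\cite{DK}, which has weight $2i$. So only $[Z_C]$ and the middle degree
contribute.

In the middle degree, the pure part is the image of $H^q(\bar Z)$, where $\bar Z$
is the closure of $Z_C$ in a smooth projective toric variety, transversal to the
orbits. Let $P$ be the kernel of $H^q(\bar Z)\to H^q(Z_C)$. Then $P^\perp$ is the
image of $H^q_c(Z_C)=H_q(Z_C)$. An ample toric class $\eta$ vanishes on $Z_C$, so
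$P\supset\eta H^{q-2}(\bar Z)$. Thus $P^\perp$ is a Hodge substructure of the
primitive cohomology, and the Hodge-Riemann relations give
$H^q(\bar Z)=P\oplus P^\perp$. So every pure class is represented by a compact
cycle $\gamma\in H_q(Z_C)$. The group $H_q(T_C)$ has weight $-2q$. By strictness,
we can change $\gamma$ by an element of $W_{-2q}H_q(Z_C)$ so that its image in
$H_q(T_C)$ vanishes. This does not change its Borel-Moore class, because $-2q<-q$.
Now (\ref{lift}) proves the claim.

Consequently, $H_*(\tilde X)$ is spanned by the classes
$[\P_\sigma]\times\gamma$, with $\gamma$ in the image of $H_C$, and by the classes
of $V\cap\tilde X$ for orbit closures $V\subset\tilde\P$. (The former are pure,
since they are compact cycles on the orbifold $\P_\sigma\times Z_C$.) In
$\HH(Y')$, the former become $[\P_\sigma]\times\Lambda$. The latter come from the
homology of the zero section of $Y'$, which is spanned by the $[\P_\sigma]$ with
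$C=K$.
\end{proof}

\section{Yukawa couplings}

It remains to express $\<\alpha_1,\ldots,\alpha_k\>$ through Gromov-Witten
invariants. We use the genus zero case of the wall-crossing theorem of Zhou.

\begin{theo}[\cite{Zh}, \S1]\label{wall}
Let $X=[W^{ss}/G]$ be a proper GIT quotient of an affine local complete
intersection by a reductive group, with $W^{ss}=W^s$ smooth and nonempty. Let
$F^{0+}$ and $F^\infty$ be the genus zero descendant potentials of stable
quasimaps and of stable maps. Let $\nu(z)$ be the part of $zI-z$ with nonnegative
powers of $z$. Then, for ${\bf t}(z)\in H^*_{\rm orb}(X)[[z]]$,
\[
  F^{0+}({\bf t}(z))=F^\infty({\bf t}(z)+\nu(-z))
\]
modulo terms of degree at most one in ${\bf t}$.
\end{theo}

\begin{prop}\label{GW}
For all $\alpha_l\in H^*_{\rm orb}(X)$ one has
\[
  \<\alpha_1,\alpha_2\>=(\alpha_1,\alpha_2),\qquad
  \<\alpha_1,\alpha_2,\alpha_3\>=I_0^{-1}(\alpha_1\star\alpha_2,\alpha_3).
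\]
\end{prop}

\begin{proof}
Write $\<\alpha_1,\alpha_2\>=(T\alpha_1,\alpha_2)$. Degenerate $\P^1$ into two
lines, each with one of the relative points. The splitting property gives
$T^2=T$. Since $T$ is the identity plus terms of positive order, it is
invertible, and so $T=1$.

A stable quasimap of genus zero has no unmarked rational tails. With three marked
points, its source is a central component with three chains. So for $k=3$ the
stack $Q_b(X)$ is the usual stack of stable quasimaps. In our case
$\nu(-z)=(1-I_0)z+I_0\tau$. By the dilaton equation, the insertions
$(1-I_0)\psi$ multiply a genus zero invariant with $3+l$ other insertions by
$I_0^{-1-l}$. The $l$ insertions $I_0\tau$ restore the factor $I_0^l$. So
Theorem~\ref{wall} gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{degen} and \ref{compare} give
\[
  \<\alpha_1,\ldots,\alpha_k\>=(-1)^{r(k-1)}\,{\rm MP}.
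\]
We evaluate the left side by Proposition~\ref{GW} and the right side by
Theorem~\ref{MP}. For $k=2$ we get $(i)$, and for $k=3$ we get $(ii)$.

By Propositions~\ref{leading} and \ref{span}, the image of $\Psi$ contains
elements whose terms of lowest order form a basis of $H^*_{\rm orb}(X)$. Hence
$\Psi$ is surjective. The Poincar\'e pairing is nondegenerate, so the kernel of
$\Psi$ is the kernel of the bilinear form in $(i)$. The quotient by this kernel
is $\bigoplus_CR_1(F_C)\otimes\bar H_C$, which proves $(iii)$.
\end{proof}

\section{Hypersurfaces with non-toric divisors}

Let $r=1$, and let $C$ be dual to an edge of lattice length $\ell\ge2$. Then
$Z_C$ consists of $\ell$ points. By (\ref{lift}), a class $\Lambda\in H_C$ gives a
function $\gamma$ on these points with sum zero, and every such function occurs.

Take $C_1=\cdots=C_k=C$. The values of a lattice vector at the two ends of the
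edge are congruent modulo $\ell$. So for $k=3$, by (\ref{cayley}), the admissible
sets are the sets $\{j\}$ with $\bv_j-\delta\in{\rm span}\,C$. One of them is
$\{n+1\}$. For both values of $k$, the variety $B_J$ consists of the $k$-tuples of
nonzero vectors with sum zero in one fibre of $\hat O_C$. The proof of
Proposition~\ref{compare}, applied to constant maps to $T_C$, gives
\begin{equation}\label{edge}
  B_J\cdot(\Lambda_1\times\cdots\times\Lambda_k)=
  -\sum_{x\in Z_C}\gamma_1(x)\cdots\gamma_k(x).
\end{equation}
Therefore Theorem~\ref{main} becomes
\[
  \frac{(\alpha_1\star\alpha_2,\alpha_3)}{I_0}=
  \Big(\sum_{Z_C}\gamma_1\gamma_2\gamma_3\Big)\,
  \Res_C\Big(t^{m_1+m_2+m_3}\Big(1-\sum_ja_jt^{\bv_j-\delta}\Big)\Big),
\]
where $j\le n$ runs over the indices with $\bv_j-\delta\in{\rm span}\,C$.

\begin{exam}
Let $X$ be the resolved hypersurface of degree $9$ in $\P(1,1,1,3,3)$. The
relations are
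\[
  v_1+v_2+v_3=3v_6,\qquad v_4+v_5+v_6=0 .
\]
Put $y_1=a_4a_5a_6$ and $y_2=a_1a_2a_3/a_6^3$. The threefold $X$ is a fibration in
plane cubics over $\P^2$, and $D_6$ cuts it in three disjoint sections
$E_1,E_2,E_3$. Let $C$ be spanned by $\bv_1,\bv_2,\bv_3$. Then $\ell=3$, and the
sum over $j$ above is empty. The class $\alpha=\Psi(a_6t^{\bv_6}\otimes\Lambda)$
equals $\sum_s\gamma(s)E_s$ modulo $y_2$, and we obtain
\[
  (\alpha\star\alpha,\alpha)=\frac{9\,I_0}{1+27y_2}\sum_{s=1}^3\gamma(s)^3,\qquad
  I_0=1+6y_1+\cdots .
\]
The constant term agrees with $E_s^3=9$. The coefficient of $y_1$ says that each
section meets $54$ lines contained in fibres. This can be checked directly. A line
through the point of $E_s$ lies in the cubic if three coefficients vanish. The
first determines the line, and the other two are forms of degrees $6$ and $9$ on
$\P^2$.
\end{exam}

\begin{exam}
Let $K=\R^6_{\ge0}$, and let $\bar M$ be generated by $\Z^6$ and the vectors
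\[
  \delta=\tfrac16(1,1,1,1,1,1),\quad m_1=\tfrac16(0,0,1,1,2,2),\quad
  m_2=\tfrac16(1,1,0,0,2,2).
\]
Put $m_3=m_1+m_2-\delta=\frac12(0,0,0,0,1,1)$. Let $\bv_1,\ldots,\bv_6$ be the
standard basis, let $\bv_7=m_3$, $\bv_8=m_1$, $\bv_9=m_2$, and take any
triangulation $\mathcal T$ as in Section 2. Then $X$ is a crepant partial
resolution of a quotient of a sextic fourfold.

The faces $C_1$, $C_2$ and $C_3=C_1\cap C_2=C$ are distinct. The first two are
dual to edges of length $6$, and $O_C=O_{C_1}\times O_{C_2}$, with $w$ the sum of
the two functions. Since $m_1+m_2+m_3-\delta=2m_3\in C$, only $J=\emptyset$ is
admissible. The variety $B_\emptyset$ is the product of the graphs of $-1$ on
$O_{C_1}$ and on $O_{C_2}$. We have $\Vol(C)=2$ and
\[
  {\rm Hess}_C\equiv(4a_5a_6-a_7^2)\,t^{2m_3}\pmod{\<F_1,F_2\>I_C}.
\]
For $\Lambda_3=\Lambda_1'\times\Lambda_2'$, Theorem~\ref{main} gives
\[
  \frac{(\alpha_1\star\alpha_2,\alpha_3)}{I_0}=
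  \frac{2\,(\Lambda_1,\Lambda_1')\,(\Lambda_2,\Lambda_2')}{4a_5a_6-a_7^2}.
\]
By (\ref{edge}), both forms in the numerator have rank $5$. Hence
$\alpha_1\star\alpha_2\ne0$ for suitable $\Lambda_1$ and $\Lambda_2$. On the other
hand, Corollary~\ref{module} and Theorem~\ref{main}$(i)$ show that this product is
orthogonal to every class restricted from $\P$.
\end{exam}

\end{document}
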